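\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[margin=1.02in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[MME for meromorphic maps without coding]{Measures of maximal entropy for meromorphic maps without symbolic coding}
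\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a dominant meromorphic map of a compact K\"ahler manifold. Suppose that one intermediate dynamical degree $\lambda$ exceeds all the others, and that $f$ has at most $(1+o(1))\lambda^n$ isolated points of period $n$. By coding $f$ with a countable Markov shift, Luo and Zhou showed that an adapted measure of entropy $\log\lambda$ is unique, has a Bernoulli natural extension, and is the limit distribution of the periodic points. We give a short proof of their theorem that uses no coding. It rests on one inequality, obtained by deleting loops from typical orbits and counting the periodic points that shadow what remains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A mixing uniformly hyperbolic system has exactly one measure of maximal entropy (MME). This measure is Bernoulli, and it governs the distribution of long periodic orbits. A similar picture is expected for a meromorphic map as soon as one of its dynamical degrees exceeds the others; see Guedj \cite[Conjecture~3.2]{Gue05}.

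Uniqueness, equidistribution, or both, have been proved for many families. Examples are rational maps of the sphere \cite{Lyu83}, endomorphisms of projective space \cite{BD99,BD01}, H\'enon-type maps \cite{BLS93a,BLS93b,DS16}, automorphisms of compact K\"ahler manifolds \cite{Can01,dTD12}, and surface maps of small topological degree \cite{DDG10}. These proofs depend on the geometry of Green currents or of inverse branches.

Luo and Zhou \cite{LZ26a,LZ26b} recently found that a sharp upper bound for the number of periodic points can replace this geometry. Their proof passes through symbolic dynamics. It uses the coding theorem of Lima--Obata--Poletti \cite{LOP26}, which builds on the Markov partitions of Sarig, Ben Ovadia and Ara\'ujo--Lima--Poletti \cite{Sar13,Ben18,ALP24}. The coding is made injective by a theorem of Buzzi \cite{Buz20}. The conclusions are then drawn from Gurevich's theory of countable Markov shifts \cite{Gur70} and from Sarig's Bernoulli theorem \cite{Sar11}. We know of no other proof.

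The purpose of this paper is to prove the same theorem without any of these tools. The only geometric construction we need is the shadowing lemma on a single Pesin set, and we include its proof. The rest is one counting argument followed by classical ergodic theory.

Let us fix the terminology. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $k$, and let $f\colon X\dashrightarrow X$ be meromorphic and dominant. The dynamical degree $d_j(f)$, $0\le j\le k$, is the limit of $\bigl(\int_X (f^n)^*\omega^j\wedge\omega^{k-j}\bigr)^{1/n}$. Let $\cS$ be the union of the indeterminacy set and the critical set. Put $\rho:=\min\{1,\dist(\cdot,\cS)\}$, with $\rho\equiv1$ if $\cS$ is empty. An invariant probability measure is \emph{adapted} if it integrates $\log\rho$. An invertible system is \emph{Bernoulli} if it is isomorphic to a two-sided shift with a product measure.

We write $P_n(f)$ for the isolated fixed points of $f^n$ whose orbits avoid the indeterminacy set, each repeated according to its multiplicity. Given $p$ and $\chi>0$, we write $P_{n,\chi}(f)$ for the set of fixed points $a$ of $f^n$ whose orbits avoid $\cS$ and such that $D_af^n$ has $p$ eigenvalues of modulus $>e^{n\chi}$ and $k-p$ of modulus $<e^{-n\chi}$. Since $1$ is not among these eigenvalues, such a point is isolated and has multiplicity one.

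\begin{theorem}[{Luo--Zhou \cite[Theorem~1.1]{LZ26b}}]\label{thm:main}
Let $1\le p\le k-1$. Assume that $\lambda:=d_p(f)$ is larger than every other dynamical degree of $f$, and that
\begin{equation}\label{eq:upper}
    \#P_n(f)\le\lambda^n+o(\lambda^n).
\end{equation}
Suppose that $\mu$ is an adapted invariant probability measure with $h_\mu(f)=\log\lambda$. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
    \item No other adapted invariant probability measure has entropy $\log\lambda$.
    \item The natural extension of $(X,\mu,f)$ is Bernoulli. So is $(X,\mu,f)$ when $f$ is bimeromorphic.
    \item There is $\chi>0$ such that, whenever $P_{n,\chi}(f)\subset Q_n\subset P_n(f)$ for all $n$,
    \begin{equation}\label{eq:equidist}
        \lambda^{-n}\sum_{a\in Q_n}\delta_a\longrightarrow\mu .
    \end{equation}
\end{enumerate}
\end{theorem}

Here is the idea. Let $(\Omega,m,\sigma)$ be the natural extension of an ergodic MME, and let $A$ be a small Pesin set. An orbit segment that starts and ends in $A$ will be called a loop. A loop can be closed up into a periodic orbit. It can also be deleted from the orbit that contains it, by joining the past to the future. Let $E$ be a set of orbits that make a loop between times $0$ and $n$, and let $F$ be a compact set containing the results of the deletion. We prove in Proposition~\ref{prop:key} that
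\begin{equation}\label{eq:intro-key}
    m(E)\le\lambda^{-n}\cdot\#\{\text{periodic orbits closing the loops from }E\}\cdot m(F).
\end{equation}
Otherwise, deleting a small proportion of these loops from long typical orbits would produce more periodic points than \eqref{eq:upper} allows. The inequality is then read in two ways. As a lower bound for the number of periodic orbits, it gives equidistribution with the sharp constant. As a lower bound for $m(F)$, it says that $m$ dominates a product of a measure on pasts and a measure on futures, and this gives the Bernoulli property.

\begin{remark}
Several ideas are borrowed. The double counting behind \eqref{eq:intro-key} is the word replacement argument of Garc\'ia-Ramos--Pavlov \cite{GP19}, who extended a result of Meyerovitch \cite{Mey13} on subshifts and used it to avoid countable Markov shifts in the study of synchronized systems. The shadowing lemma goes back to Katok \cite{Kat80,KM95}; a closing lemma for meromorphic maps is due to de Th\'elin--Nguyen Van Sang \cite{dTN15}. Counting periodic points by means of mixing and product structure is the method of Margulis \cite{Mar04}, used in complex dynamics in \cite{BLS93b}. The use of \eqref{eq:upper} to exclude a period, and the deduction of uniqueness from equidistribution, come from \cite{LZ26a}. Lemma~\ref{lem:WB} is a case of a theorem of Berbee \cite{Ber86}. Our contribution is the inequality \eqref{eq:intro-key} on a Pesin set, where no symbolic structure is available, and the observation that it yields the whole theorem.
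\end{remark}

Section~\ref{sec:shadowing} states the results we quote on entropy and exponents, and sets up shadowing. Section~\ref{sec:deletion} proves \eqref{eq:intro-key}, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. The shadowing lemma is proved in the Appendix. The hypotheses of Theorem~\ref{thm:main} on $f$ are in force throughout.

\section{Natural extensions and shadowing}\label{sec:shadowing}

\subsection{Natural extensions, entropy and exponents}

Let $\Omega:=X^{\Z}$, with the metric $d(x,y):=\sup_j2^{-|j|}\dist(x_j,y_j)$ and the left shift $\sigma$. This is a homeomorphism of a compact space. By an \emph{orbit} we mean a point $x\in\Omega$ with $x_j\notin\cS$ and $f(x_j)=x_{j+1}$ for all $j$. An adapted invariant measure $\mu$ is the image under $x\mapsto x_0$ of a unique $\sigma$-invariant probability measure $m$ carried by the orbits. The system $(\Omega,m,\sigma)$ is the \emph{natural extension}. It has the same entropy as $\mu$, and it is ergodic if $\mu$ is \cite{Roh61}.

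The first assertion below is the entropy bound of Dinh--Sibony \cite{DS04,DS05}, combined with the variational inequality \cite{Gue05}. The second is due to de Th\'elin \cite[Corollary~3]{dT08}.

\begin{theorem}\label{thm:exponents}
Every adapted ergodic invariant measure has entropy at most $\log\lambda$. If its entropy equals $\log\lambda$, then it has $p$ positive and $k-p$ negative Lyapunov exponents.
\end{theorem}

We also need one half of Katok's entropy formula. The \emph{Bowen ball} of length $N$ and radius $\eta$ about $x$ is the set of $y$ with $d(\sigma^jx,\sigma^jy)<\eta$ for $0\le j<N$.

\begin{theorem}[{\cite[Theorem~1.1]{Kat80}}]\label{thm:katok}
Let $m$ be ergodic, $h<h_m(\sigma)$ and $0<c<1$. There is $\eta>0$ such that, for all large $N$, a set of measure at least $c$ cannot be covered by fewer than $e^{hN}$ Bowen balls of length $N$ and radius $\eta$.
\end{theorem}

From now until Section~\ref{sec:end}, $\mu$ is an \emph{ergodic} adapted measure of entropy $\log\lambda$, and $m$ is its lift.

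\subsection{Shadowing}

Let $A$ be a set of orbits and let $\kappa,\chi>0$.

\begin{definition}
A \emph{chain} is a sequence $\xi\in\Omega$ together with a nonempty set $T\subset\Z$ of \emph{cuts}, with the following property. The cuts divide $\Z$ into intervals $[s,t)$, called \emph{pieces}. On each piece, $\xi$ coincides with an orbit $x$ such that $\sigma^sx\in A$ and $\sigma^tx\in A$. A piece may be unbounded, and then nothing is required at its infinite end.

An orbit $z$ \emph{shadows} the chain if
\[
    \dist(z_j,\xi_j)\le\kappa\, e^{-\chi\dist(j,T)}\qquad\text{for all }j\in\Z.
\]
It \emph{follows} the chain on $J\subset\Z$ if this inequality holds for $j\in J$ with $3\kappa$ in place of $\kappa$.
\end{definition}

\begin{lemma}[Shadowing]\label{lem:shadow}
There are $\kappa,\chi>0$ and a compact set $A$ of orbits, with $m(A)>0$, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
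    \item Every chain is shadowed by an orbit.
    \item For every $\eta>0$ there is an integer $L=L(\eta)\ge1$ such that any two orbits $z,z'$ that follow the same chain on $[t-L,t+L]$ satisfy $d(\sigma^tz,\sigma^tz')<\eta$. In particular, the orbit in \textup{(i)} is unique. We call it the \emph{shadow} of the chain.
    \item If $\xi$ and $T$ are $n$-periodic, then so is the shadow $z$, and $z_0\in P_{n,\chi}(f)$.
\end{enumerate}
\end{lemma}

We fix such $\kappa$, $\chi$ and $A$. The lemma remains true if $A$ is replaced by a compact subset of positive measure.

Two kinds of shadow will be used repeatedly. For $x\in A\cap\sigma^{-n}A$, repeat the word $(x_0,\dots,x_{n-1})$ periodically, with cuts $n\Z$. The shadow $\gamma_n(x)$ of this chain is the periodic orbit that \emph{closes the loop}. For $x,y\in A$, let $(x|y)$ be the chain with the single cut $0$ that equals $x_j$ for $j<0$ and $y_j$ for $j\ge0$. Its shadow is the \emph{bracket} $[x,y]$. Note that $[x,x]=x$. For $A_1,A_2\subset A$ we put $[A_1,A_2]:=\{[x,y]:x\in A_1,\ y\in A_2\}$.

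\begin{lemma}\label{lem:rectangle}
The bracket is continuous. The compact set $R:=[A,A]\supset A$ can be identified with a product $R^-\times R^+$ of compact metric spaces, in such a way that $[x,y]=(x^-,y^+)$ for all $x=(x^-,x^+)$ and $y=(y^-,y^+)$ in $A$.
\end{lemma}

\begin{proof}
If $(x',y')$ is close enough to $(x,y)$, then $[x',y']$ follows $(x|y)$ on $[-L,L]$. So continuity comes from Lemma~\ref{lem:shadow}(ii).

Write $x\sim_-x'$ if $\dist(x_j,x_j')\le2\kappa e^{-\chi|j|}$ for all $j<0$, and $x\sim_+x'$ if this holds for all $j\ge0$. If $[x,y]=[x',y']$, then $x\sim_-x'$ and $y\sim_+y'$ by the triangle inequality. Conversely, these two relations imply that $[x',y']$ follows $(x|y)$ on $\Z$, and hence equals $[x,y]$.

Fix $o\in A$. Set $x^-:=[x,o]$ and $y^+:=[o,y]$, and let $R^-$ and $R^+$ be the images of these maps. By the previous paragraph, the continuous surjections $(x,y)\mapsto[x,y]$ and $(x,y)\mapsto(x^-,y^+)$ have the same fibres. Since $A\times A$ is compact, they induce a homeomorphism $R\simeq R^-\times R^+$.
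\end{proof}

A \emph{rectangle} is a subset of $R$ that is a product of two Borel sets. If $Z$ is a rectangle and $x,y\in A\cap Z$, then $[x,y]\in Z$.

\section{Deleting loops}\label{sec:deletion}

For $F\subset\Omega$, let $F_\eta$ denote its open $\eta$-neighbourhood. The following proposition is the heart of the paper.

\begin{proposition}\label{prop:key}
Let $n\ge1$, and let $E\subset A\cap\sigma^{-n}A$ be a Borel set. Let $F\subset\Omega$ be a compact set that contains $[x,\sigma^nx]$ for every $x\in E$. Then
\[
    m(E)\le\lambda^{-n}\,\#\gamma_n(E)\,m(F).
\]
\end{proposition}

\begin{proof}
We may assume $m(E)>0$. Put $w:=\#\gamma_n(E)$, which is at most $\#P_n(f)$. Fix $\eta>0$, and set $L:=L(\eta)$ and $M:=n+2L+1$. Fix also numbers
\[
    0<a<m(E),\qquad b>m(F_{2\eta}),\qquad 0<\vep<a/(2M).
\]
Let $G_N$ be the set of $x\in A\cap\sigma^{-N}A$ such that, among the times $t\in[0,N)$, at least $aN$ satisfy $\sigma^tx\in E$ and at most $bN$ satisfy $\sigma^tx\in F_{2\eta}$. By the ergodic theorem, $m(G_N)\ge m(A)^2/2$ for infinitely many $N$. We consider only large $N$ of this kind, and put $r:=\lfloor\vep N\rfloor$ and $N':=N-rn\ge N/2$.

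\smallskip
\noindent\emph{Step 1: markings and their records.}
A \emph{marking} of $x\in G_N$ is an ordered tuple $(t_1,\dots,t_r)$ of times in $[0,N)$ such that $\sigma^{t_i}x\in E$ and the numbers $0,t_1,\dots,t_r,N$ are at mutual distance at least $M$. Choosing the $t_i$ one after another, we see that $x$ has at least $(aN-2Mr)^r$ markings.

Given a marking, delete the blocks $[t_i,t_i+n)$ from the word $(x_0,\dots,x_{N-1})$. Close the gaps, and repeat the resulting word of length $N'$ periodically. The $i$-th block was deleted at the position
\[
    s_i:=t_i-n\,\#\{l:t_l<t_i\}
\]
of the new word. We obtain an $N'$-periodic chain $\xi$ with cuts at $0,s_1,\dots,s_r$ modulo $N'$, and its pieces are longer than $2L$. Let $z$ be its shadow. The \emph{record} of the marked orbit is the list
\[
    z,\qquad (s_1,\dots,s_r),\qquad \bigl(\gamma_n(\sigma^{t_1}x),\dots,\gamma_n(\sigma^{t_r}x)\bigr).
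\]

\smallskip
\noindent\emph{Step 2: there are few records.}
Let $V(z):=\{s\in[0,N'):\sigma^sz\in F_\eta\}$. This set depends only on $z$. Put $y:=\sigma^{t_i}x\in E$. The orbit $\sigma^{s_i}z$ follows the chain $(y|\sigma^ny)$ on $[-L,L]$, so it is $\eta$-close to $[y,\sigma^ny]\in F$. Thus every $s_i$ belongs to $V(z)$.

Next, let $s\in V(z)$ be at distance more than $L$ from all cuts, and let $t$ be the corresponding time of $x$. On $[s-L,s+L]$ the chain $\xi$ coincides with the orbit $\sigma^{t-s}x$. Hence $d(\sigma^sz,\sigma^tx)<\eta$, and $\sigma^tx\in F_{2\eta}$. It follows that
\[
    \#V(z)\le bN+(2L+1)(r+1)\le bN+2Mr.
\]
By Lemma~\ref{lem:shadow}(iii), there are at most $\#P_{N'}(f)$ possibilities for $z$. So the number of records is at most $\#P_{N'}(f)\,(bN+2Mr)^r\,w^r$.

\smallskip
\noindent\emph{Step 3: the record almost determines the orbit.}
Suppose that two marked orbits $x,x'$ have the same record. Their markings agree, since $t_i=s_i+n\,\#\{l:s_l<s_i\}$. Regard $x$ as a chain with cuts $T:=\{0,N\}\cup\{t_i,\,t_i+n:1\le i\le r\}$. On a retained piece, $x$ and $x'$ are shadowed by the same stretch of $z$. On a deleted block, they are shadowed by the same periodic orbit. In both cases
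\[
    \dist(x_j,x_j')\le2\kappa\,e^{-\chi\dist(j,T)},\qquad 0\le j<N.
\]
So $x$ and $x'$ both follow this chain on $[0,N)$.

Now fix $h<\log\lambda$. Let $\eta'$ be given by Theorem~\ref{thm:katok} with $c=m(A)^2/2$, and put $L':=L(\eta')$. By Lemma~\ref{lem:shadow}(ii),
\begin{equation}\label{eq:close}
    d(\sigma^jx,\sigma^jx')<\eta'\qquad\text{for }L'\le j<N-L'.
\end{equation}
Choose a maximal set $S\subset G_N$ in which no two distinct points satisfy \eqref{eq:close}. Distinct marked orbits from $S$ then have distinct records. By maximality, $\sigma^{L'}G_N$ is covered by $\#S$ Bowen balls of length $N-2L'$ and radius $\eta'$. Hence $\#S\ge e^{h(N-2L')}$ for large $N$.

\smallskip
\noindent\emph{Step 4: comparison.}
The three steps give
\[
    e^{h(N-2L')}\,(aN-2Mr)^r\le\#P_{N-rn}(f)\,(bN+2Mr)^r\,w^r .
\]
Divide by $N^r$, take logarithms, divide by $N$ and let $N\to\infty$. By \eqref{eq:upper},
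\[
    h+\vep\log(a-2M\vep)\le(1-n\vep)\log\lambda+\vep\log\bigl(w(b+2M\vep)\bigr).
\]
The numbers $a,b,M,\vep$ were fixed before $h$, so we may let $h\to\log\lambda$. This yields
\[
    a-2M\vep\le\lambda^{-n}w\,(b+2M\vep).
\]
Finally, let $\vep\to0$, then $a\to m(E)$ and $b\to m(F_{2\eta})$, and then $\eta\to0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Counting periodic points}

Let $\nu_n$ be the measure on $\Omega$ that gives mass $\lambda^{-n}$ to each $n$-periodic orbit $z$ with $z_0\in P_{n,\chi}(f)$. It is $\sigma$-invariant, and its mass is at most $1+o(1)$ by \eqref{eq:upper}. We state the next lemma for averages, because it will be applied once before $m$ is known to be mixing.

\begin{lemma}\label{lem:count}
Let $q\ge1$, and let $J_i$ be finite sets of integers with $\min J_i\to\infty$. Suppose that
\[
    \frac1{\#J_i}\sum_{n\in J_i}m(B\cap\sigma^{-n}B)\longrightarrow q\,m(B)^2
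    \qquad\text{for every Borel set }B\subset A.
\]
Then $q=1$ and $\frac1{\#J_i}\sum_{n\in J_i}\nu_n\to m$.
\end{lemma}

\begin{proof}
Let $\nu$ be a cluster value of these averages of the $\nu_n$. It is invariant and has mass at most $1$. So it is enough to show that $\nu\ge qm$.

Let $Z$ be a compact rectangle, $B:=A\cap Z$ and $E:=B\cap\sigma^{-n}B$. For $x\in E$, both $[x,\sigma^nx]$ and $[\sigma^nx,x]$ lie in $Z$. If $n>2L(\eta)$, then $\gamma_n(x)$ follows $(\sigma^nx|x)$ on $[-L(\eta),L(\eta)]$, and therefore lies in $Z_\eta$. Proposition~\ref{prop:key} with $F=Z$ gives
\[
    m(B\cap\sigma^{-n}B)\le\nu_n(\overline{Z_\eta})\,m(Z).
\]
Average over $n\in J_i$, pass to the limit, and let $\eta\to0$. We get
\begin{equation}\label{eq:CS}
    q\,m(A\cap Z)^2\le\nu(Z)\,m(Z).
\end{equation}
This inequality extends to all rectangles by inner regularity. It extends to finite disjoint unions of rectangles by the Cauchy--Schwarz inequality, and then to all Borel sets $Z\subset R$ by the monotone class theorem. For $Z\subset A$ it gives $q\,m(Z)\le\nu(Z)$. By invariance, $\nu\ge qm$ on each $\sigma^jA$. By ergodicity, these sets cover $m$-almost all of $\Omega$.
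\end{proof}

\begin{corollary}\label{cor:total}
For every $l\ge1$, the measure $m$ is ergodic for $\sigma^l$.
\end{corollary}

\begin{proof}
Since $\sigma$ is ergodic, $\sigma^l$ has finitely many ergodic components, say $q$, each of measure $1/q$. Shrink $A$ so that it lies in one of them. By the mean ergodic theorem for $\sigma^l$, the hypothesis of Lemma~\ref{lem:count} holds with $J_i=\{li,l(i+1),\dots,2li\}$. Hence $q=1$.
\end{proof}

\subsection{The Bernoulli property}

Let $\cP$ be a finite Borel partition of $X$, and let $\cP(a)$ be the element containing $a$. For $n\ge1$, let $\cF_n^-$ and $\cF_n^+$ be the $\sigma$-algebras on $\Omega$ generated by the labels $\cP(x_j)$ with $j\le-n$ and with $j\ge n$, respectively. Put $\cG_n:=\cF_n^-\vee\cF_n^+$. The subscript $\infty$ denotes the intersection over all $n$. Let $m'$ be the image of $m\times m$ under the map
\begin{equation}\label{eq:splice}
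    (x,y)\longmapsto(\dots,x_{-2},x_{-1},y_0,y_1,\dots).
\end{equation}
The partition is \emph{weak Bernoulli} if $\sup_{G\in\cG_n}|m(G)-m'(G)|\to0$. We use three classical facts.
\begin{itemize}
    \item The tails $\cF_\infty^-$ and $\cF_\infty^+$ coincide modulo $m$ (Pinsker, Rokhlin--Sinai \cite{RS61}).
    \item A weak Bernoulli partition generates a Bernoulli factor (Friedman--Ornstein \cite{FO70}).
    \item A system generated by an increasing sequence of Bernoulli factors is Bernoulli (Ornstein \cite{Orn74}).
\end{itemize}
In view of Corollary~\ref{cor:total}, the next lemma is contained in Berbee's theorem \cite{Ber86}. We give a short proof.

\begin{lemma}\label{lem:WB}
Suppose that there are $K\ge1$ and a Borel set $A'$ with $m(A')>0$ such that
\begin{equation}\label{eq:minor}
    m(U\cap V)\ge m(U\cap A')\,m(V\cap A')\qquad\text{for all }U\in\cF_K^-,\ V\in\cF_K^+.
\end{equation}
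Then $\cP$ is weak Bernoulli.
\end{lemma}

\begin{proof}
Call a measure \emph{trivial} on a $\sigma$-algebra $\cH$ if every set of $\cH$ is null or has null complement. We first note:
\begin{itemize}
\item[$(*)$] If $\cH$ is shift-invariant and some nonzero measure $\beta\le m$ on $\cH$ is trivial, then $m$ is trivial on $\cH$.
\end{itemize}
Indeed, among the sets of $\cH$ with full $\beta$-measure, take one of least $m$-measure. It is an atom of $m$ on $\cH$. Its shifts are atoms of the same measure, so it is invariant modulo $m$ under a power of $\sigma$. By Corollary~\ref{cor:total}, it has measure $1$.

Let $U\in\cF_\infty^-$, and choose $V\in\cF_\infty^+$ equal to $\Omega\setminus U$ modulo $m$. Then \eqref{eq:minor} gives $m(A'\cap U)\,m(A'\setminus U)=0$. So $m|_{A'}$ is trivial on $\cF_\infty^-$. By $(*)$, $m$ is trivial on $\cF_\infty^-$, and hence on $\cF_\infty^+$. For $U\in\cF_1^-$ and $V\in\cF_1^+$, the reverse martingale theorem now gives
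\[
    \mathbb E_{m'}(\mathbf 1_{U\cap V}\mid\cG_n)
    =\mathbb E_m(\mathbf 1_U\mid\cF_n^-)\,\mathbb E_m(\mathbf 1_V\mid\cF_n^+)\longrightarrow m'(U\cap V)
    \qquad m'\text{-a.e.}
\]
Thus $\cG_\infty$ is independent of $\cG_1$ under $m'$, and so $m'$ is trivial on $\cG_\infty$.

Let $\beta$ be the image of $m|_{A'}\times m|_{A'}$ under \eqref{eq:splice}. Then $\beta\le m'$, so $\beta$ is trivial on $\cG_\infty$. Also $\beta\le m$ on $\cG_K$, by \eqref{eq:minor}. By $(*)$, $m$ is trivial on $\cG_\infty$. The probability measures $m$ and $m'$ are both trivial on $\cG_\infty$ and both dominate $\beta\neq0$ there, so they agree on $\cG_\infty$. Finally, apply the reverse martingale theorem to the density of $m-m'$ with respect to $m+m'$. It shows that the total variation of $m-m'$ on $\cG_n$ tends to the total variation on $\cG_\infty$, which is $0$.
\end{proof}

\begin{proposition}\label{prop:bernoulli}
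The system $(\Omega,m,\sigma)$ is Bernoulli.
\end{proposition}

\begin{proof}
Let $A_1,A_2\subset A$ be compact. Proposition~\ref{prop:key} and \eqref{eq:upper} give
\[
    m(A_1\cap\sigma^{-n}A_2)\le(1+o(1))\,m([A_1,A_2]).
\]
Averaging over $n$ and using ergodicity, we obtain
\begin{equation}\label{eq:product}
    m(A_1)\,m(A_2)\le m([A_1,A_2]).
\end{equation}

We now choose partitions whose boundaries are approached slowly, by the device of Ledrappier--Strelcyn \cite{LS82}. For $c\in X$, the sum
\[
    \sum_{j\in\Z}\mu\bigl\{a\in X:|\dist(a,c)-r|\le\kappa e^{-\chi|j|}\bigr\}
\]
has finite integral with respect to $r$. So it is finite for almost every $r>0$, and in that case we call the ball $B(c,r)$ \emph{good}. Let $\cP$ be generated by finitely many good balls. By the Borel--Cantelli lemma, there are $K\ge1$ and a Borel set $A'\subset A$ of positive measure with the following property: for $x\in A'$ and $|j|\ge K$, every point within distance $\kappa e^{-\chi|j|}$ of $x_j$ lies in $\cP(x_j)$.

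For $x,y\in A'$, the orbit $[x,y]$ therefore has the labels of $x$ at times $j\le-K$ and those of $y$ at times $j\ge K$. So $[U\cap A',V\cap A']\subset U\cap V$ for $U\in\cF_K^-$ and $V\in\cF_K^+$. Applying \eqref{eq:product} to compact subsets of $U\cap A'$ and $V\cap A'$, we get \eqref{eq:minor}. Hence $\cP$ is weak Bernoulli, and it generates a Bernoulli factor.

The topology of $X$ has a countable base of good balls. The factors generated by the first $i$ of them increase to the whole Borel $\sigma$-algebra of $\Omega$, and Ornstein's theorem concludes the proof.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\mu$ is ergodic. By Proposition~\ref{prop:bernoulli}, its natural extension is Bernoulli, and in particular mixing. Lemma~\ref{lem:count} with $J_i=\{i\}$ gives $\nu_n\to m$. Projecting to $X$, we obtain \eqref{eq:equidist} for $Q_n=P_{n,\chi}(f)$. In particular, $\#P_{n,\chi}(f)=(1+o(1))\lambda^n$. By \eqref{eq:upper}, the other points of $P_n(f)$ have total multiplicity $o(\lambda^n)$. This proves (3) for $\mu$.

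For $Q_n=P_n(f)$, the left side of \eqref{eq:equidist} does not depend on $\mu$. So there is at most one ergodic adapted measure of entropy $\log\lambda$. Now let $\mu$ be any adapted invariant measure of this entropy. Almost all of its ergodic components are adapted, and their entropies have average $\log\lambda$. By Theorem~\ref{thm:exponents}, almost all of them have entropy exactly $\log\lambda$. They therefore coincide, and $\mu$ is ergodic. This proves (1), (3) and the first assertion of (2).

Finally, let $f$ be bimeromorphic. On $X\setminus\cS$ it is a local biholomorphism that is injective on a dense open set, so it is injective there. An orbit $x$ is then determined by $x_0$, and $(X,\mu,f)$ is isomorphic to its natural extension.
\end{proof}

\appendix
\section*{Appendix: Proof of the shadowing lemma}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\theHequation}{A.\arabic{equation}}

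We prove Lemma~\ref{lem:shadow} by the contraction principle in Pesin charts.

\medskip
\noindent\textbf{Pesin charts.}
Fix a finite holomorphic atlas $(U_\iota,\varphi_\iota)$ of bi-Lipschitz charts, each relatively compact in a larger chart. Choose a Borel function $\iota(a)$ such that $U_{\iota(a)}$ contains a ball of fixed radius about $a$. In these charts, $\|Df\|$, $\|D^2f\|$ and $\|(Df)^{-1}\|$ are bounded by a constant times a negative power of $\rho$; see \cite[Lemma~2.1]{DD04} and \cite[\S3]{dT08}. Since $\mu$ is adapted, the Oseledets--Pesin reduction theorem applies to $Df$ over $(\Omega,m,\sigma)$; see \cite[\S3]{dT08} and \cite{KM95}.

To state it, call a positive measurable function $\ell$ \emph{tempered} if $j^{-1}\log\ell(\sigma^jx)\to0$ almost everywhere as $j\to\pm\infty$. Write $v=(v^u,v^s)\in\C^p\times\C^{k-p}$ and $|v|:=\max\{|v^u|,|v^s|\}$. In view of Theorem~\ref{thm:exponents}, the reduction theorem gives $\chi>0$ and measurable matrices $C(x)\in\mathrm{GL}_k(\C)$, with $\|C^{\pm1}\|$ tempered, having the following property. Put
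\[
    \phi_x:=C(x)^{-1}\bigl(\varphi_{\iota(x_0)}-\varphi_{\iota(x_0)}(x_0)\bigr),
    \qquad f_x:=\phi_{\sigma x}\circ f\circ\phi_x^{-1}.
\]
Then $\Lambda_x:=Df_x(0)$ is block diagonal, and its blocks satisfy $\|(\Lambda_x^u)^{-1}\|\le e^{-5\chi}$ and $\|\Lambda_x^s\|\le e^{-5\chi}$.

Set $\theta:=e^{-4\chi}$ and $\vep:=(\theta-e^{-5\chi})/2$. Let $\ell(x)\ge1$ be a large multiple of a large power of
\[
    \|C(x)\|+\|C(x)^{-1}\|+\|C(\sigma x)^{-1}\|+\rho(x_0)^{-1}.
\]
This function is tempered, because $\log\rho\in L^1(\mu)$. By the bounds on $Df$ and $D^2f$, the following hold on an invariant set of orbits of full measure.
\begin{enumerate}[label=\textup{(\alph*)}]
    \item The map $\phi_x$ is $\ell(x)$-bi-Lipschitz, and its domain contains the closed ball of radius $\ell(x)^{-2}$ about $x_0$.
    \item The map $f_x$ is defined on $B_x:=\{|v|\le1/\ell(x)\}$, and $\phi_x^{-1}(B_x)$ avoids $\cS$. Moreover $\|\Lambda_x\|\le\ell(x)$, and $\|Df_x-\Lambda_x\|\le\vep$ on $B_x$.
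\end{enumerate}
Choose $\ell_*\ge1$ so large that the orbits of this set with $\ell(\sigma^jx)\le\ell_*e^{\chi|j|/2}$ for all $j$ have positive measure. Put $\kappa:=1/(12\ell_*^2)$ and $\alpha:=\kappa/\ell_*$. Among these orbits, take a compact set $A$ of positive measure on which $\iota(x_0)$ is constant and on which $x_0$ and $C(x)$ vary very little. For $x,y\in A$, the map $\phi_y\circ\phi_x^{-1}$ is then affine and as close to the identity as we wish.

\medskip
\noindent\textbf{The contraction.}
Let $(\xi,T)$ be a chain, and put $D_j:=\dist(j,T)$. For each piece, choose an orbit $x$ as in the definition of a chain. For $j$ in this piece, let $\phi_j,\Lambda_j,B_j,\ell_j$ be the objects attached to $\sigma^jx$. The cut nearest to $j$ is an end of the piece, so
\begin{equation}\label{eq:ell}
    \ell_j\le\ell_*e^{\chi D_j/2}.
\end{equation}
Write $\phi_{j+1}\circ f\circ\phi_j^{-1}=\Lambda_j+g_j$ on $B_j$. If $j+1\notin T$, this map is $f_{\sigma^jx}$. If $j+1\in T$, it is $f_{\sigma^jx}$ followed by one of the affine maps above, and in that case $\|Df_{\sigma^jx}\|\le\ell_*e^{\chi/2}+\vep$. So if $A$ is small enough, then for all chains
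\[
    \|Dg_j\|\le2\vep\ \text{ on }B_j,\qquad
    |g_j(0)|\le\alpha(e^{-2\chi}-e^{-4\chi}),\qquad
    g_j(0)=0\ \text{ if }j+1\notin T.
\]
For a sequence $v=(v_j)$ with $v_j\in B_j$, define $\Phi v$ by
\[
    (\Phi v)_j^u:=(\Lambda_j^u)^{-1}\bigl(v_{j+1}^u-g_j^u(v_j)\bigr),\qquad
    (\Phi v)_j^s:=\Lambda_{j-1}^sv_{j-1}^s+g_{j-1}^s(v_{j-1}).
\]
The sequence $z_j=\phi_j^{-1}(v_j)$ is an orbit if and only if $\Phi v=v$. Since $e^{-5\chi}+2\vep=\theta$, we have
\begin{equation}\label{eq:contract}
    |(\Phi v)_j-(\Phi v')_j|\le\theta\max_{|i-j|\le1}|v_i-v_i'|.
\end{equation}

\medskip
\noindent\textbf{Proof of (i).}
Consider the sequences with $|v_j|\le\alpha e^{-2\chi D_j}$ for all $j$. By \eqref{eq:ell}, they satisfy $\ell_j|v_j|\le\kappa e^{-\chi D_j}$, and in particular $v_j\in B_j$. The term $(\Phi0)_j$ vanishes unless $D_j\le1$. So \eqref{eq:contract} gives
\[
    |(\Phi v)_j|\le\theta e^{2\chi}\alpha e^{-2\chi D_j}+(1-e^{-2\chi})\alpha e^{-2\chi D_j}=\alpha e^{-2\chi D_j}.
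\]
Thus $\Phi$ preserves this set of sequences, and it is a contraction for the supremum norm. By (a) and (b), its fixed point defines an orbit that shadows the chain.

\medskip
\noindent\textbf{Proof of (ii).}
Let $z,z'$ follow the chain on $[j-L,j+L]$. For $i$ in this interval, $3\kappa e^{-\chi D_i}\le\ell_i^{-2}$ by \eqref{eq:ell}. So $v_i:=\phi_i(z_i)$ and $v_i':=\phi_i(z_i')$ lie in $B_i$. Both sequences satisfy the fixed point equation for $|i-j|<L$. Iterating \eqref{eq:contract} gives $|v_j-v_j'|\le2\theta^L$, and hence $\dist(z_j,z_j')\le2\ell_j\theta^L$. We also have $\dist(z_j,z_j')\le6\kappa e^{-\chi D_j}$. Multiplying these two bounds, we find
\[
    \dist(z_j,z_j')^2\le12\kappa\ell_*\theta^L\le\theta^L.
\]
This estimate is uniform in the chain and in $j$. Assertion (ii) follows, because closeness of finitely many coordinates implies closeness in $\Omega$.

\medskip
\noindent\textbf{Proof of (iii).}
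If the chain is $n$-periodic, then so is its shadow $z$, by uniqueness. We may choose the charts $\phi_j$ periodically. Put $v_j:=\phi_j(z_j)$. For $0\le\tau\le1$, let $M_{j,\tau}:=\Lambda_j+\tau Dg_j(v_j)$ and $M_\tau:=M_{n-1,\tau}\cdots M_{0,\tau}$. The matrix $M_1$ is conjugate to $D_{z_0}f^n$.

Suppose that $M_\tau$ has an eigenvalue $\zeta$ with $e^{-n\chi}\le|\zeta|\le e^{n\chi}$. An eigenvector $u_0\neq0$ extends to a solution of $u_{j+1}=M_{j,\tau}u_j$, $j\in\Z$, with $u_{j+n}=\zeta u_j$. Thus $|u_j|=O(e^{\chi|j|})$. The estimate \eqref{eq:contract} holds for this linear recursion as well, and it gives
\[
    |u_0|\le\theta^L\max_{|j|\le L}|u_j|=O(e^{-3\chi L})\qquad\text{for every }L.
\]
This is a contradiction. So no eigenvalue of $M_\tau$ meets the closed annulus $e^{-n\chi}\le|\zeta|\le e^{n\chi}$ as $\tau$ varies. The block diagonal matrix $M_0$ has $p$ eigenvalues of modulus $>e^{n\chi}$ and $k-p$ of modulus $<e^{-n\chi}$. By continuity, so does $M_1$. Hence $z_0\in P_{n,\chi}(f)$. \qed

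\end{document}
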